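\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{corgraph}{Corollary \ref{graphs}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ham}{\mathfrak{ham}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\kk}{\mathfrak{k}}

\title[Non-triviality of stable foliated characteristic classes]{On the non-triviality of the stable characteristic classes of transversely symplectic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich showed that graph cohomology gives characteristic classes in the foliated cohomology of transversely symplectic foliations. We prove that all of these classes are non-trivial, including the exotic ones given by non-trivalent graphs. More precisely, for each $q$ and all large $n$ we construct a smooth, topologically trivial foliated $\R^{2n}$-bundle over a torus whose characteristic homomorphism is injective in all degrees up to $q$, even after passing to reduced foliated cohomology.
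\end{abstract}

\maketitle

\section{Introduction}
In \cite{Kon2} Kontsevich associated to a transversely symplectic foliation $\F$ of codimension $2n$ on a manifold $M$ a characteristic homomorphism
\[\Phi\colon H^*_{GF}(\ham^0_{2n},\spp_{2n})\longrightarrow H^*_{\F}(M)\]
with values in foliated cohomology. For large $n$ the left hand side is graph cohomology, and the basic question is which of its classes are non-zero on an actual foliation. Kotschick and Morita proved this for the classes obtained by dividing $\omega^{n-k}p_1^k$ by $\omega^n$ (\cite{KM}, Th.\ 4). Bowden \cite{Bow} showed that the class obtained from $p_1^n$ is non-trivial even on topologically trivial foliated bundles, at the cost of working in finite differentiability. These are the only results of this kind that we know of for real foliations. We answer the question for all stable classes at once.

\begin{thmmain}
Let $q\geq 1$ and $n\geq 9(q+1)^2$. There is a smooth, topologically trivial foliated $\R^{2n}$-bundle $M=T^{2q+1}\times\R^{2n}$ with symplectic holonomy for which
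\[\Phi\colon H^p_{GF}(\ham^0_{2n},\spp_{2n})\longrightarrow \overline H^p_{\F}(M)\]
is injective for all $p\leq q$. For $1\leq p\leq q$ its image meets the image of $H^p(M,\R)$ only in zero.
\end{thmmain}

\noindent Here $\overline H^*_{\F}(M)$ is the reduced foliated cohomology, that is the quotient of $H^*_\F(M)$ by the closure of zero (cf.\ \cite{AH}). Thus the non-triviality is not caused by a failure of the Hausdorff property. Indeed, each class is detected by an explicit closed current supported on a compact family of closed leaves.

\begin{corgraph}
Every non-zero class in Kontsevich's graph cohomology is non-trivial as a foliated characteristic class of smooth transversely symplectic foliations with trivial normal bundle, in all sufficiently large even codimensions.
\end{corgraph}

\noindent The corollary applies to the trivalent classes, which are dual to the algebra $\mathcal A(\emptyset)$ of the theory of finite type invariants of homology spheres. It also applies to the exotic stable leaf classes of Morita, Sakasai and Suzuki \cite{MSS}, which involve higher jets than the curvature and first occur in degree $7$ and weight $10$. The number of independent classes grows super-exponentially with the number of loops \cite{Bor}. Foliated cohomology is the natural place to look for them. For once $2n$ exceeds the weight of a class, its product with $\omega^n$ is just a polynomial in $\omega$ and the Pontryagin classes \cite{GKF}.

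As in \cite{Bow}, we first realise a class on a group of jets. The difficulty is that the resulting cycle need not lift to diffeomorphisms. We do not try to lift it. Instead we add transverse directions in which the holonomy acts freely whenever a parameter $\sigma$ is non-zero, but has fixed points to high order in $\sigma$. The first property allows us to remove the curvature and the second preserves the cycle. The method also applies to unstable classes, provided that one admits such transverse parameters (Theorem \ref{param}).

\subsection*{Notation and Conventions:}
Smooth means of class $C^\infty$, and spaces of smooth functions carry the usual Fr\'echet topology. All cohomology has real coefficients. We write $T^\ell=\R^\ell/\mathbb Z^\ell$. Throughout, $\chi\colon\R\to[0,1]$ is a fixed smooth function that is supported in $(-1,1)$ and equals $1$ near $0$.

\section{Gelfand-Fuks cohomology}\label{GF}
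We identify the Lie algebra $\ham_{2n}$ of formal Hamiltonian vector fields with $\R[[z_1,\dots,z_{2n}]]/\R$, equipped with the bracket
\[\{f,g\}=\sum_{i=1}^n\left(\frac{\partial f}{\partial z_i}\frac{\partial g}{\partial z_{n+i}}-\frac{\partial f}{\partial z_{n+i}}\frac{\partial g}{\partial z_i}\right),\]
and we put $X_f=\{f,\cdot\}$. The subalgebras $\ham^0_{2n}$ and $\ham^1_{2n}$ consist of the series that begin in degree at least two and three respectively, and the quadratic polynomials form $\spp_{2n}$. A homogeneous polynomial of degree $i+2$ is said to have \emph{weight} $i$. The complex $C^*_{GF}(\ham^1_{2n})$ of continuous cochains is the direct sum of its parts of weight $w\geq0$, which are finite dimensional subcomplexes. We denote the component of weight $w$ of a cochain $c$ by $c_w$. One has
\[C^*_{GF}(\ham^0_{2n},\spp_{2n})=C^*_{GF}(\ham^1_{2n})^{Sp(2n,\R)},\]
so by complete reducibility the relative cohomology injects into $H^*_{GF}(\ham^1_{2n})$. We shall need the following standard consequence of invariant theory, in which the range does not depend on the weight.

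\begin{lem}\label{stable}
Let $m\leq n$ and $p\leq 2m$. Then restriction to $\R^{2m}\subset\R^{2n}$ induces an isomorphism
\[H^p_{GF}(\ham^0_{2n},\spp_{2n})\longrightarrow H^p_{GF}(\ham^0_{2m},\spp_{2m})\subset H^p_{GF}(\ham^1_{2m}).\]
\end{lem}
\begin{proof}
It suffices to show that restriction is bijective on invariant $j$-cochains for $j\leq 2m+1$. By evaluating on powers of linear forms, a multilinear form on a product of $j$ spaces of homogeneous polynomials is the same as a multihomogeneous polynomial in $j$ vectors $a_1,\dots,a_j$. By the first fundamental theorem for the symplectic group, the invariant polynomials are generated by the pairings $\omega(a_i,a_k)$ (\cite{Wey}, Ch.\ VI). These are algebraically independent already on $\R^{2m}$. For a skew-symmetric $j\times j$ matrix has rank at most $2m$, and hence is the matrix of pairings of $j$ vectors in $\R^{2m}$. Thus restriction is bijective on invariant multilinear forms. It commutes with permutations of the arguments, so it is also bijective on the alternating ones.
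\end{proof}

By Kontsevich's theorem the common value of these groups for large $n$ is the cohomology in degree $p$ of the commutative graph complex (\cite{Kon1}, see also \cite{MSS}). Here graphs may be disconnected, all valences are at least three and the degree is the number of vertices.

We next recall the definition of $\Phi$ (cf.\ \cite{BH}, \cite{Kon2}, \cite{Bow}). The foliated cohomology $H^*_\F(M)$ is that of the complex $\Omega^*_\F(M)$ of forms along the leaves. The jets of the local symplectic $\F$-projections $(M,x)\to(\R^{2n},0)$ form a principal bundle over $M$, which has a canonical flat connection along the leaves. If this bundle has a section, then the connection is given by a leafwise $1$-form $\vartheta$ with values in $\ham^0_{2n}$, and $\Phi(c)$ is represented by the form $c(\vartheta)$. The opposite sign convention for $\vartheta$ would only multiply $\Phi$ by $(-1)^p$ in degree $p$.

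\section{Commuting Hamiltonians}\label{commuting}
Our foliations will be given by Poisson commuting functions, and these will be obtained from flat connections in the following sense. Fix $m,\ell\geq1$ and let $\Lambda^*$ be the exterior algebra on $dt_1,\dots,dt_\ell$. By an \emph{action} on a manifold $S$ we mean a tuple $V=(V_1,\dots,V_\ell)$ of commuting complete vector fields. It defines a differential
\[d_V=\sum_k dt_k\,V_k\quad\text{on}\quad C^\infty(S)\otimes\Lambda^*.\]
We write $\overline H^*(V)$ for the closed forms modulo the closure of the exact ones. A \emph{closed current} of dimension $p$ is a continuous linear functional on $C^\infty(S)\otimes\Lambda^p$ that vanishes on exact forms. Such a current descends to $\overline H^p(V)$.

Let $\kk(S)$ be the space of smooth functions $f(x,z)$ on $S\times\R^{2m}$ whose $2$-jet with respect to $z$ vanishes at $z=0$. It is a Lie algebra under the Poisson bracket in $z$. A \emph{connection along $V$} is an element $B=\sum B_k\,dt_k$ of $\kk(S)\otimes\Lambda^1$. Its curvature $R=d_VB+\frac12[B,B]$ has components
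\[R_{kl}=V_kB_l-V_lB_k+\{B_k,B_l\}.\]
We call $B$ \emph{flat} if $R=0$, and \emph{complete} if the vector fields $V_k+X_{B_k}$ on $S\times\R^{2m}$ are complete. For $c\in C^p_{GF}(\ham^1_{2m})$ we evaluate on Taylor series at $z=0$ to obtain
\[c(B)=\sum_{k_1<\dots<k_p}c(B_{k_1},\dots,B_{k_p})\,dt_{k_1}\wedge\dots\wedge dt_{k_p}\in C^\infty(S)\otimes\Lambda^p.\]
If $B$ is flat, then $c\mapsto c(B)$ is a chain map.

\begin{prop}\label{lift}
Let $B$ be a complete flat connection along an action $V$ on $\R^d$ and put $n=m+d$. Then $M=T^\ell\times\R^{2n}$ carries the structure of a smooth foliated bundle with symplectic holonomy, and there is a continuous chain map
\[\Pi\colon\Omega^*_\F(M)\longrightarrow C^\infty(\R^d)\otimes\Lambda^*\]
with the following properties. It is the identity on the constant forms $\Lambda^*$, and for every cocycle $c\in C^*_{GF}(\ham^0_{2n},\spp_{2n})$ it maps a representative of $\Phi(c)$ to $c'(B)$, where $c'$ is the restriction of $c$ to $\ham^1_{2m}$.
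\end{prop}
\begin{proof}
We identify $\R^{2n}$ with $T^*\R^d\times\R^{2m}$, using coordinates $(x,\xi,z)$ with $\{\xi_i,x_j\}=\delta_{ij}$, and we set
\[h_k=\langle\xi,V_k(x)\rangle+B_k(x,z).\]
Then $\{h_k,h_l\}=\langle\xi,[V_k,V_l]\rangle+R_{kl}=0$. The vector field $X_{h_k}$ projects to $V_k+X_{B_k}$, and along its integral curves $\xi$ satisfies an inhomogeneous linear equation. Hence it is complete, and the $h_k$ generate a symplectic action $\varphi_t$ of $\R^\ell$. We let $\F$ be spanned by the vector fields $\partial/\partial t_k+X_{h_k}$. Then $\Omega^*_\F(M)=C^\infty(M)\otimes\Lambda^*$.

Near a point $(t,a)\in M$ the map $(t',a')\mapsto\varphi_{t-t'}(a')-a$ is a local symplectic projection, and these maps define a section of the jet bundle. Moving the point to $(t+\tau,\varphi_\tau(a))$ composes the projection with $b\mapsto\varphi_\tau(a+b)-\varphi_\tau(a)$. Differentiating at $\tau=0$ gives
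\[\vartheta=\sum_k\hat h_k\,dt_k,\]
where $\hat h_k$ is the Taylor series of $h_k$ at $a$ without its constant and linear terms.

The subspace $\Sigma=\{\xi=0,\ z=0\}\cong\R^d$ is invariant and $X_{h_k}$ restricts to $V_k$ on it. We define $\Pi$ by restricting to $T^\ell\times\Sigma$ and averaging over the torus. This is a continuous chain map that fixes $\Lambda^*$.

It remains to compute $c(\vartheta)$ at a point $(x,0,0)$ of $\Sigma$. The cochain $c$ ignores quadratic terms and is invariant under the linear symplectic substitution
\[(\Delta x,\xi,z)\longmapsto(\lambda\,\Delta x,\lambda^{-1}\xi,z),\]
where $\Delta x$ is the displacement from $x$. The terms of degree at least three in $\langle\xi,V_k\rangle$ are linear in $\xi$ and of degree $j\geq2$ in $\Delta x$, so they are multiplied by $\lambda^{j-1}$. The terms of $B_k$ of degree $j$ in $\Delta x$ are multiplied by $\lambda^j$. As $\lambda\to0$ only $B_k(x,z)$ survives. Since $c$ depends on finitely many Taylor coefficients, we conclude that $c(\vartheta)=c'(B)$ on $T^\ell\times\Sigma$.
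\end{proof}

\section{Removing curvature}\label{curvature}
In this section we show how to make a connection flat after adding variables to $S$. By a \emph{family of actions} on $S_0$ we mean an action on $\R\times S_0$ whose vector fields are tangent to the slices $\{\sigma\}\times S_0$ and depend polynomially on the coordinate $\sigma\in\R$. A \emph{formal connection} along such a family is an element of $\kk(S_0)[[\sigma]]\otimes\Lambda^1$. Its curvature is defined by the same formula as before.

We first pass from curvature of high order in $\sigma$ to curvature that vanishes formally. The principle that an approximate solution can be corrected if the linearised problem is solvable with a bounded loss is that of Tougeron's implicit function theorem \cite{Tou}. Here the bound will come from the classical representation theory of binary forms.

Fix $D\geq1$ and consider the algebra
\[\E=\R[\,r_{k,a}\mid 1\leq k\leq\ell,\ 1\leq a\leq D\,]\otimes\Lambda^*.\]
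The generators $r_{k,1},\dots,r_{k,D},dt_k$ form the $k$-th \emph{block}. We give $r_{k,a}$ the \emph{level} $a$ and $dt_k$ the level $1$. For a monomial, let $\kappa_k$ be the sum of the levels of its factors from the $k$-th block and let $j_k$ be its degree in $r_{k,1},\dots,r_{k,D}$. Its level is $\kappa=\sum\kappa_k$. The differential
\[d_J=\sum_k dt_k\,J_k,\qquad J_k=\frac{\partial}{\partial r_{k,1}}+\sum_{a=2}^D r_{k,a-1}\frac{\partial}{\partial r_{k,a}},\]
preserves each $\kappa_k$ and increases no $j_k$. Hence for $\nu\geq0$ the monomials with
\[j_k\leq 2\kappa_k/D+\nu\qquad\text{for all }k\]
span a subcomplex $\E(\nu)$. These subcomplexes increase with $\nu$ and satisfy $\Lambda^*\subset\E(0)$ and $\E(\nu)\,\E(\nu')\subset\E(\nu+\nu')$.

\begin{lem}\label{acyclic}
If $\nu\geq1$, then $\E(\nu)$ has no cohomology in positive degrees.
\end{lem}
\begin{proof}
The complex is the tensor product of the complexes belonging to the individual blocks, so by the K\"unneth formula we may assume that $\ell=1$. Let $P^j_\kappa$ be the space of polynomials in $r_1,\dots,r_D$ of level $\kappa$ and degree at most $j$. The part of $\E(\nu)$ of level $\kappa$ is
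\[J\colon P^j_\kappa\longrightarrow P^j_{\kappa-1},\qquad j=\lfloor 2\kappa/D+\nu\rfloor,\]
and we have $jD>2\kappa$. Homogenising with a variable $r_0$ identifies the polynomials of degree at most $j$ with the $j$-th symmetric power of the span of $r_0,\dots,r_D$. On this span $J$ is the Jordan block $r_a\mapsto r_{a-1}$. It is therefore the raising operator of a representation of $\mathfrak{sl}_2$ in which $r_a$ has weight $D-2a$. In the symmetric power, $P^j_{\kappa-1}$ is the space of weight $jD-2\kappa+2>0$. In a finite dimensional representation of $\mathfrak{sl}_2$ the raising operator maps onto every space of positive weight, so $J$ is surjective.
\end{proof}

\begin{prop}\label{formal}
Let $e,Q\geq1$ be integers and put $D=4Q$ and $N=2e\ell Q$. Let $A$ be a formal connection along a family of actions $W$ on $S_0$, and assume that its curvature is divisible by $\sigma^N$. Consider the family of actions on $S_0\times\R^{\ell D}$ given by
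\begin{equation}\label{Vprime}
V'_k=\sigma^eW_k+\sigma^{eQ}\frac{\partial}{\partial u_{k,1}}+\sum_{a=2}^D u_{k,a-1}\frac{\partial}{\partial u_{k,a}}.
\end{equation}
Then there is a flat formal connection $\widehat B$ along $V'$ that is divisible by $\sigma$ and satisfies $\widehat B|_{u=0}=\sigma^eA$.
\end{prop}
\begin{proof}
Let $\mathfrak g$ be the space of formal sums
\[\sum_{i,\kappa\geq0}\sigma^ic_{i,\kappa},\qquad c_{i,\kappa}\in\kk(S_0)\otimes\E(i/N)\ \text{ of level }\kappa.\]
This is a differential graded Lie algebra with differential $d_J+d_W$. The operator $d_J$ preserves the level, $d_W$ raises it by one and the bracket adds levels. The sums with $c_{i,\kappa}=0$ for $i<N$ form an ideal $\mathfrak i$ that is preserved by $d_J$ and $d_W$. Applying Lemma \ref{acyclic} to each power of $\sigma$, we see that a $d_J$-closed $2$-form in $\mathfrak i$ of level $\kappa$ has a primitive in $\mathfrak i$ of level $\kappa$.

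We put $C_1=A$, which has level one and satisfies $d_JC_1=0$. We shall construct $1$-forms $C_\kappa\in\mathfrak i$ of level $\kappa\geq2$ such that
\begin{equation}\label{recursion}
d_JC_\kappa+G_\kappa=0,\qquad\text{where }\ G_\kappa=d_WC_{\kappa-1}+\frac12\sum_{a+b=\kappa}[C_a,C_b].
\end{equation}
Suppose that $C_1,\dots,C_{\kappa-1}$ have been found. Then $G_\kappa$ lies in $\mathfrak i$. For $\kappa=2$ this is the assumption on the curvature of $A$, and for $\kappa>2$ every term contains some $C_a$ with $a\geq2$. Let $G$ be the curvature of $C'=C_1+\dots+C_{\kappa-1}$ with respect to $d_J+d_W$. It has no components of level less than $\kappa$ and its component of level $\kappa$ is $G_\kappa$. The part of level $\kappa$ of the Bianchi identity
\[(d_J+d_W)G+[C',G]=0\]
is thus $d_JG_\kappa=0$, and we can solve \eqref{recursion}. The sum $C=\sum C_\kappa$ then satisfies
\[(d_J+d_W)C+\tfrac12[C,C]=0.\]

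We now define a map $\Theta$ on $\mathfrak g$ by multiplying the part of level $\kappa$ by $\sigma^{e\kappa}$ and substituting $r_{k,a}=\sigma^{-eQ}u_{k,a}$. A monomial of level $\kappa$ in $\E(i/N)$ has total degree at most $2\kappa/D+\ell i/N$. Hence $\Theta(\sigma^ic_{i,\kappa})$ involves only powers of $\sigma$ whose exponent is at least
\[i+e\kappa-eQ\left(\frac{2\kappa}{D}+\frac{\ell i}{N}\right)=\frac{i+e\kappa}{2}.\]
So there are no negative powers, and only finitely many pairs $(i,\kappa)$ contribute to each power. Thus $\Theta$ is a well-defined map to $\kk(S_0\times\R^{\ell D})[[\sigma]]\otimes\Lambda^*$. It preserves brackets, and comparison with \eqref{Vprime} shows that $\Theta\circ(d_J+d_W)=d_{V'}\circ\Theta$.

It follows that $\widehat B=\Theta(C)$ is flat. It is divisible by $\sigma$, since all terms of $C$ have positive level. Finally, a $1$-form of level $\kappa\geq2$ has positive degree in the $r_{k,a}$, so that only $C_1$ contributes at $u=0$.
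\end{proof}

We next pass from formal to smooth connections. We use the radial gauge, as in the usual proof of the Poincar\'e lemma. The gauge transformation will be singular at $\sigma=0$ although the resulting connection is smooth, which is reminiscent of the method of Anosov and Katok \cite{AK}.

\begin{prop}\label{smooth}
Let $\widehat B$ be a flat formal connection along a family of actions $V'$ on a Euclidean space $S_1$, and assume that it is divisible by $\sigma$. Consider the action on $\R\times S_1\times\R^\ell$ given by
\begin{equation}\label{V}
V_k=\sigma V'_k+\frac{\sigma^2+s_k^2}{1+s_k^2}\,\frac{\partial}{\partial s_k}.
\end{equation}
Then there is a smooth complete flat connection $B$ along $V$ whose Taylor series in $\sigma$ at $\sigma=0$ is $\sigma\widehat B$.
\end{prop}
\begin{proof}
By Borel's lemma there is a smooth connection $\widetilde B$ along $V'$ with Taylor series $\widehat B$. After multiplying by $\chi(\sigma^2|z|^2)$ we may assume that it vanishes for $|\sigma z|\geq1$. It also vanishes for $\sigma=0$. Its curvature $\widetilde R$ vanishes to infinite order along $\sigma=0$.

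Let $\varphi_t$ be the action of $\R^\ell$ generated by $V'$. For $o\in\R\times S_1$ we have the connection $A_k(t)=\widetilde B_k(\varphi_t(o),\cdot)$ on $\R^\ell$, which we first make flat. Its pullback to $[0,1]\times\R^\ell$ under $(\lambda,t)\mapsto\lambda t$ is $\alpha\,d\lambda+\sum\alpha_k\,dt_k$, where
\[\alpha=\sum_lt_lA_l(\lambda t),\qquad\alpha_k=\lambda A_k(\lambda t).\]
Let $\varepsilon_k$ be the solution of the transport equation
\[\partial_\lambda\varepsilon_k+\{\alpha,\varepsilon_k\}=-\lambda\sum_lt_l\widetilde R_{lk}(\varphi_{\lambda t}(o),\cdot),\qquad\varepsilon_k|_{\lambda=0}=0.\]
Its value at $\lambda=1$ is
\begin{equation}\label{E}
E_k(o,t,z)=-\int_0^1\lambda\sum_lt_l\,\widetilde R_{lk}\big(\varphi_{\lambda t}(o),z(\lambda)\big)\,d\lambda,
\end{equation}
where $z(\lambda)$ is the integral curve of $X_\alpha$ with $z(1)=z$. For every $(o,t)$ this curve exists on all of $[0,1]$, because $\alpha$ is zero or has compact support in $z$. So $E_k$ is a smooth function of $(o,t,z)$. Formula \eqref{E} shows that it vanishes to infinite order along $\sigma=0$, that it vanishes for $|\sigma z|\geq1$ and that its $2$-jet at $z=0$ is zero.

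By the choice of $\varepsilon_k$, the curvature of $\alpha\,d\lambda+\sum(\alpha_k+\varepsilon_k)\,dt_k$ has no components involving $d\lambda$. By the Bianchi identity its other components satisfy $\partial_\lambda f+\{\alpha,f\}=0$. They vanish at $\lambda=0$ and hence everywhere. Setting $\lambda=1$, we find that for each fixed $o$
\begin{equation}\label{flatorbit}
\sum_k\big(\widetilde B_k(\varphi_t(o),\cdot)+E_k(o,t,\cdot)\big)\,dt_k\quad\text{is a flat connection on }\R^\ell.
\end{equation}

Now let $(x,s)$ be a point of $(\R\times S_1)\times\R^\ell$ with $\sigma\neq0$, and put
\[t_k=\sigma s_k+(1-\sigma^2)\arctan(s_k/\sigma),\qquad o=\varphi_{-t}(x).\]
Since $\partial t_k/\partial s_k=\sigma(1+s_k^2)/(\sigma^2+s_k^2)$, we have $V_lt_k=\sigma\delta_{kl}$ and therefore $V_lo=0$. By \eqref{flatorbit} the connection
\[B_k(x,s,z)=\sigma\widetilde B_k(x,z)+\sigma E_k(\varphi_{-t}(x),t,z)\]
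is flat along $V$ on the set $\sigma\neq0$. We put $B=0$ for $\sigma=0$.

The function $(x,t,z)\mapsto E_k(\varphi_{-t}(x),t,z)$ is smooth and vanishes to infinite order along $\sigma=0$. For bounded $(\sigma,s)$ the functions $t_k$ are bounded and their derivatives of order $j$ are $O(|\sigma|^{-j})$. By the chain rule, all derivatives of the second term of $B_k$ tend to zero locally uniformly as $\sigma\to0$. Hence $B$ is smooth and flat everywhere, with Taylor series $\sigma\widehat B$. It is complete, since $\sigma$ is invariant and on each slice $B$ vanishes outside a fixed ball in $\R^{2m}$.
\end{proof}

\section{Non-triviality of the characteristic classes}
From now on we fix $m,q\geq1$ and put
\[\ell=2q+1,\qquad Q=q+1,\qquad D=4Q,\qquad d=2+\ell(D+2)=8(q+1)^2.\]
The main point is to realise a single homology class.

\begin{prop}\label{one_class}
Let $1\leq p\leq q$ and $w\geq1$, and let $\zeta$ be a linear functional on the part of weight $w$ of $H^p_{GF}(\ham^1_{2m})$. Then there are an action $V$ on $\R^d=\R\times\R^{d-1}$ tangent to the slices $\sigma=\mathrm{const}$, a complete flat connection $B$ along $V$ and a closed current $\mu$ with compact support in $\{\sigma=0\}$, such that
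\[\mu(c(B))=\zeta([c_w])\]
for every cocycle $c\in C^p_{GF}(\ham^1_{2m})$.
\end{prop}

\noindent The proof has three steps.

\medskip
\textbf{Step 1:} Realise $\zeta$ by a cycle in $\R^\ell$ and a connection with curvature of high order.

\medskip
\textbf{Step 2:} Remove the curvature using Section \ref{curvature}.

\medskip
\textbf{Step 3:} Show that the cycle survives as a closed current.

\begin{proof}
We put $e=w+2q$ and $N=2e\ell Q$, so that $N\geq w$.

\emph{Step 1.} Let $\mathfrak n$ be the quotient of $\ham^1_{2m}$ by the terms of weight greater than $N$. It is a finite dimensional nilpotent Lie algebra with rational structure constants. By Malcev's criterion \cite{Mal} its simply connected Lie group has a cocompact lattice. Let $Y$ be the resulting nilmanifold. By Nomizu's theorem \cite{Nom}, evaluation on the Maurer-Cartan form is an isomorphism $H^*(\mathfrak n)\to H^*(Y)$. The cochain complexes of $\mathfrak n$ and $\ham^1_{2m}$ agree in weight $w$. So $\zeta$ extends to $H^p(Y)$, where it is given by a real homology class of $Y$.

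We triangulate $Y$ and embed its $q$-skeleton as a polyhedron in $\R^{2q+1}=\R^\ell$. An open neighbourhood $U$ retracts onto this polyhedron. After smoothing we obtain a smooth map $U\to Y$ that is surjective on $H_p$. We choose a smooth singular $p$-cycle $Z$ in $U$ that maps to the above class. Let $\theta=\theta_1+\dots+\theta_N$ be the pullback of the Maurer-Cartan form to $U$, decomposed by weight. We regard $\theta_i$ as a $1$-form with values in the homogeneous polynomials of degree $i+2$. Then
\begin{equation}\label{MC}
d\theta_i+\frac12\sum_{a+b=i}[\theta_a,\theta_b]=0\quad(i\leq N),\qquad\int_Zc_w(\theta)=\zeta([c_w])
\end{equation}
for every $p$-cocycle $c$.

In order to extend $\theta$ beyond $U$ we need an invariant cut-off function. Choose a smooth function $F$ on $\R^\ell$ that vanishes on an open neighbourhood $U_0$ of the support of $Z$ and equals $1$ outside a compact subset of $U$. On $S_0=\R^\ell\times\R$, with coordinates $(y,v)$, we consider the family of actions
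\[W_k=\sigma\frac{\partial}{\partial y_k}+\frac{\partial F}{\partial y_k}\frac{\partial}{\partial v}.\]
These vector fields commute, are complete and annihilate $F(y)-\sigma v$. Let $\rho$ be the Taylor series in $\sigma$ of $\sigma\chi(F(y)-\sigma v)$. Then $W_k\rho=0$, all coefficients of $\rho$ vanish for $y$ outside the above compact set, and $\rho=\sigma$ for $y\in U_0$. Thus
\[A_k=\sigma\sum_{i=1}^N\rho^i\,\theta_i(\partial/\partial y_k)\]
defines a formal connection along $W$ on all of $S_0$. By \eqref{MC} its curvature is divisible by $\rho^{N+1}$ and hence by $\sigma^N$.

\emph{Step 2.} We apply Proposition \ref{formal} to $A$ and then Proposition \ref{smooth} to the result. This gives a smooth complete flat connection $B$ on the space with coordinates $(\sigma,y,v,u,s)$, which has dimension $1+\ell+1+\ell D+\ell=d$. By \eqref{Vprime} and \eqref{V} the action is
\begin{align*}
V_k={}&\sigma^{e+2}\frac{\partial}{\partial y_k}+\sigma^{e+1}\frac{\partial F}{\partial y_k}\frac{\partial}{\partial v}+\sigma^{eQ+1}\frac{\partial}{\partial u_{k,1}}\\
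&+\sigma\sum_{a=2}^Du_{k,a-1}\frac{\partial}{\partial u_{k,a}}+\frac{\sigma^2+s_k^2}{1+s_k^2}\frac{\partial}{\partial s_k}.
\end{align*}
On the set where $u=0$ and $y\in U_0$, the Taylor series of $B_k$ in $\sigma$ is
\begin{equation}\label{Bseries}
\sigma^{e+2}\sum_{i=1}^N\sigma^i\,\theta_i(\partial/\partial y_k).
\end{equation}

\emph{Step 3.} The last term of $V_k$ has no real zeros for $\sigma\neq0$, but it has complex zeros that tend to the real locus as $\sigma\to0$. We evaluate at these zeros formally. Given $f\in C^\infty(\R^d)$, we restrict it to $y\in U_0$, $v=0$, $u=0$, take its Taylor series in $(\sigma,s)$ at the origin and substitute
\[s_1=\dots=s_\ell=\sqrt{-1}\,\sigma.\]
This defines a ring homomorphism $f\mapsto f^\sharp$ to $C^\infty(U_0,\mathbb C)[[\sigma]]$. It commutes with $\partial/\partial y_k$ and annihilates $\partial F/\partial y_k$, $u_{k,a}$ and $\sigma^2+s_k^2$. The formula for $V_k$ therefore gives
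\[(V_kf)^\sharp\equiv\sigma^{e+2}\,\frac{\partial f^\sharp}{\partial y_k}\mod\sigma^{eQ+1}.\]
We extend $\sharp$ to forms by $dt_k^\sharp=dy_k$. Then for every form $b$
\begin{equation}\label{stokes}
(d_Vb)^\sharp\equiv\sigma^{e+2}\,d(b^\sharp)\mod\sigma^{eQ+1}.
\end{equation}

Put $K=w+p(e+2)$ and note that
\[K=(w+2p)+pe\leq e+qe=eQ.\]
For a $p$-form $\beta$ we define $\mu(\beta)$ to be the real part of the coefficient of $\sigma^K$ in $\int_Z\beta^\sharp$. This involves finitely many derivatives of $\beta$ on a compact subset of $\{\sigma=0\}$, so $\mu$ is continuous. It vanishes on exact forms by \eqref{stokes} and Stokes' theorem, since $K\leq eQ$. Finally \eqref{Bseries} implies that
\[c(B)^\sharp=\sigma^{p(e+2)}\sum_j\sigma^jc_j(\theta).\]
Hence $\mu(c(B))=\int_Zc_w(\theta)$, which equals $\zeta([c_w])$ by \eqref{MC}.
\end{proof}

Since $\sigma$ is invariant, we can place all of these examples side by side.

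\begin{thm}\label{param}
For all $m,q\geq1$ there are an action $V$ of $\R^{2q+1}$ on $\R^{8(q+1)^2}$ and a smooth complete flat connection $B$ along $V$ such that
\[H^p_{GF}(\ham^1_{2m})\longrightarrow\overline H^p(V),\qquad[c]\longmapsto[c(B)],\]
is injective for all $p\leq q$. Moreover, $V$ and $B$ vanish on a half-space.
\end{thm}
\begin{proof}
For each $1\leq p\leq q$ and $w\geq1$ we choose a basis of the dual of the part of weight $w$ of $H^p_{GF}(\ham^1_{2m})$. We enumerate all these functionals as $\zeta_0,\zeta_1,\dots$ and let $(V^j,B^j,\mu^j)$ be given by Proposition \ref{one_class} for $\zeta_j$.

We multiply both $V^j$ and $B^j$ by $\chi(\sigma)$. On each slice this is a constant rescaling, so we again have an action and a complete flat connection, and nothing changes near the support of $\mu^j$. We then translate the $j$-th example by $3j$ in the direction of $\sigma$ and take the sum. The summands lie in disjoint slabs that form a locally finite family. So we obtain an action $V$ and a smooth complete flat connection $B$, which vanish for $\sigma\leq-1$.

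The translate of $\mu^j$ is a closed current for $V$. A non-zero class of degree $1\leq p\leq q$ has a non-zero component of some weight $w\geq1$, and is therefore detected by one of these currents. The case $p=0$ is clear.
\end{proof}

\noindent We now deduce the main result.

\begin{thm}\label{main}
Let $q\geq 1$ and $n\geq 9(q+1)^2$. There is a smooth, topologically trivial foliated $\R^{2n}$-bundle $M=T^{2q+1}\times\R^{2n}$ with symplectic holonomy for which
\[\Phi\colon H^p_{GF}(\ham^0_{2n},\spp_{2n})\longrightarrow \overline H^p_{\F}(M)\]
is injective for all $p\leq q$. For $1\leq p\leq q$ its image meets the image of $H^p(M,\R)$ only in zero.
\end{thm}
\begin{proof}
We put $m=n-8(q+1)^2$, so that $m\geq q$. We apply Proposition \ref{lift} to the connection of Theorem \ref{param}. Since $\Pi$ is a continuous chain map, it induces a map $\overline H^p_\F(M)\to\overline H^p(V)$. The composition of $\Phi$ with this map is
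\[H^p_{GF}(\ham^0_{2n},\spp_{2n})\longrightarrow H^p_{GF}(\ham^1_{2m})\longrightarrow\overline H^p(V).\]
For $p\leq q$ the first arrow is injective by Lemma \ref{stable} and the second by Theorem \ref{param}. Hence $\Phi$ is injective.

Every class in $H^p(M,\R)$ is represented by a constant form $a\in\Lambda^p$. Suppose that $p\geq1$ and that $\Phi(c)$ is the class of $a$. Then $c'(B)-a$ lies in the closure of the $d_V$-exact forms. In the half-space where $V$ and $B$ vanish, so do $c'(B)$ and all exact forms. Thus $a=0$.
\end{proof}

\begin{cor}\label{graphs}
Every non-zero class in Kontsevich's graph cohomology is non-trivial as a foliated characteristic class of smooth transversely symplectic foliations with trivial normal bundle, in all sufficiently large even codimensions.
\end{cor}
\begin{proof}
Let $q\geq1$ bound the number of vertices of the graphs involved and let $n\geq9(q+1)^2$. By Lemma \ref{stable} and Kontsevich's theorem, the class is non-zero in $H^*_{GF}(\ham^0_{2n},\spp_{2n})$. Now apply Theorem \ref{main}.
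\end{proof}

\begin{rem}
Theorem \ref{param} involves no stability assumption. For $m=1$ and $q=5$ it applies to the class $\eta$ of degree $5$ and weight $10$ by which Kotschick and Morita factorise the Gelfand-Kalinin-Fuks class as $\eta\wedge\omega$ (\cite{KM}, Th.\ 2). Thus $\eta$ is non-trivial on the foliation of $T^\ell\times\R^d\times\R^2$ spanned by the vector fields $\partial/\partial t_k+V_k+X_{B_k}$. This foliation has a transverse Poisson structure of rank two, rather than a transverse symplectic structure.
\end{rem}

\begin{rem}
Our connections take values in $\ham^1_{2m}$. This may seem to conflict with Remark 5.3 in the arXiv version of \cite{Bow}, according to which
\[\gamma_1=(x^3\wedge y^3)^*-\tfrac13(x^2y\wedge xy^2)^*\]
is exact on $\ham^1_2$. There is a sign error in that computation. Since $\{x^3,y^3\}=9x^2y^2$ and $\{x^2y,xy^2\}=3x^2y^2$, the chain $x^3\wedge y^3-3\,x^2y\wedge xy^2$ is a cycle, and $\gamma_1$ takes the value $2$ on it.
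\end{rem}

Our examples are non-compact. Moreover, the currents that detect the classes involve transverse derivatives, and the classes themselves restrict to zero on the closed leaves that support these currents. It would be interesting to know whether every graph class can be detected on a closed manifold, or by restriction to a single closed leaf as $\gamma_{p_1^n}$ is in \cite{Bow}. Since the construction uses additional transverse directions, it also leaves open the non-triviality of $\eta$ and of the Gelfand-Kalinin-Fuks class for foliations of codimension two.

\end{document}
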